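\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Qbar}{\overline{\QQ}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\red}{red}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Extensions of elliptic curves]{Extensions of elliptic curves
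  and Minkowski's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the congruence of Papanikolas and
  Ramachandran between the point counts of two elliptic curves over a
  number field, modulo the exponent of their group of extensions.
  Minkowski's lemma on matrices of finite order takes the place of the
  theorems of Raynaud, Fontaine and Milne.  The proof also gives a
  congruence at primes of arbitrary ramification.
\end{abstract}

\maketitle

\section{Introduction}

M.~Papanikolas and N.~Ramachandran \cite{pr}, building on work of
J.~Milne \cite{milne68} over finite fields, showed that extensions of
elliptic curves over a number field force congruences between their
point counts.  The purpose of this note is to prove their theorem by
elementary means.

Let $A$ and $B$ be elliptic curves over a number field $K$, and let $e$
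be the exponent of the group $\Ext^1_K(A,B)$ of extensions of $A$ by
$B$ as commutative group schemes.  The theorem in question
\cite[Thm.~4]{pr} says that
\begin{equation} \label{E:Cong}
  \#\tA(\FF_\fp) \equiv \#\tB(\FF_\fp) \pmod{e}
\end{equation}
for the primes $\fp$ not dividing a certain integer $S$.  All such
primes are of good reduction and have ramification index
$e(\fp) < p-1$, where $p$ is the residue characteristic.

The difficulty lies in the $p$-part of $e$.  The proof in \cite{pr}
prolongs homomorphisms of torsion subgroups by M.~Raynaud's full
faithfulness theorem \cite{ray74}, and passes to the special fiber by
results of J.-M.~Fontaine and B.~Conrad \cite{conrad}.  It concludes
with Milne's formula for the order of $\Ext^1$ over a finite field, his
identification of that group with a Tate-Shafarevich group, and the
Cassels-Tate pairing.  The concluding step can be shortened by using
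the sum $F+V$ of Frobenius and Verschiebung, which appears in the proof
of \cite[Thm.~6]{pr} and in the work of E.~Howe and K.~Lauter over
finite fields \cite[Lem.~7]{hl03}, \cite[\S 2]{hl12}.  This is the
shortest route we know of in the literature, and it still rests on
Raynaud's theorem.  For $K=\QQ$ there is also a proof by K.~Ribet,
included in \cite[\S 3]{pr}, which uses modularity and N.~Katz's
theorem on the theta operator.

We borrow the operator $F+V$ from these sources, but we never prolong a
homomorphism of torsion subgroups.  The abelian surface underlying an
extension already has good reduction.  We reduce its torsion points
\emph{modulo a uniformizer of $K_\fp$}, rather than to a residue field.
The operator $F+V$ still acts on the reduced points, and Minkowski's
lemma shows that nothing is lost when $e(\fp)<p-1$.  The argument
treats all primes dividing $e$ at once, and does not separate ordinary
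from supersingular reduction.  It yields:
\begin{itemize}
\item (Theorem~\ref{T:Main}) the congruence \eqref{E:Cong}, with a
  version of it at every prime of good reduction;
\item (Corollary~\ref{C:Forms}) the congruence between newforms of
  \cite[Cor.~5]{pr}, extended to the prime $2$;
\item (Theorem~\ref{T:Modulus}) the comparison of \cite[Thm.~6]{pr}
  between extensions, modular degrees and congruence moduli.
\end{itemize}
The first of these depends only on the standard facts listed in
\S\ref{S:pre}, none of which involves a condition on ramification.  The
finiteness theorem and the results on $L$-values in \cite{pr} are
neither used nor reproved.

\section{Preliminaries} \label{S:pre}

\subsection*{Extensions}

Let $A$ and $B$ be abelian varieties over a number field $K$.  We take
the exponent of $\Ext^1_K(A,B)$ to be the non-negative generator of its
annihilator in $\ZZ$.  A class $\xi \in \Ext^1_K(A,B)$ is represented
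by an exact sequence of abelian varieties
\begin{equation} \label{E:Ext}
  0 \to B \stackrel{i}{\to} X \stackrel{\rho}{\to} A \to 0.
\end{equation}
For $n \in \ZZ$, the class $n\xi$ is the pull-back of $\xi$ along
multiplication by $n$ \cite[\S VII.1]{serre}.  Hence
\begin{equation} \label{E:Split}
  n\xi = 0 \iff \rho s = n \text{ for some } s \in \Hom_K(A,X).
\end{equation}
By Poincar\'e reducibility \cite[Prop.~12.1]{milneAV}, such an $s$
exists for some $n \geq 1$, and then $(i,s) : B \times A \to X$ is an
isogeny.

\subsection*{Good reduction}

Let $\fp$ be a prime of $K$, and let $\cO_\fp$ be the ring of integers
of the completion $K_\fp$.  An abelian variety $X$ has good reduction at
$\fp$ if it extends to an abelian scheme $\cX$ over $\cO_\fp$; we write
$\tX$ for the special fiber.  Good reduction is invariant under isogeny
\cite[\S 1, Cor.~2]{st}.  Every homomorphism of generic fibers extends
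uniquely to the abelian schemes \cite[\S 1.2, Prop.~8]{blr}.  For
$n \geq 1$, the kernel $\cX_n$ of multiplication by $n$ is finite and
flat over $\cO_\fp$ \cite[\S 20]{milneAV}.

\subsection*{Frobenius and Verschiebung}

An abelian variety over a finite field $k$ has a Frobenius endomorphism
$F$ relative to $k$, and a Verschiebung $V$ with $VF = \#k$
\cite[Exp.~VII$_{\mathrm{A}}$, \S 4.3]{sga3}.  Put
\[
  \Phi := F+V.
\]
Homomorphisms over $k$ commute with $F$.  As $F$ is an isogeny, they
also commute with $V$, and so with $\Phi$.  On an elliptic curve $E$ we
have $F^2 - aF + \#k = 0$, where $a = \#k + 1 - \#E(k)$
\cite[\S V.2]{sil}.  Thus $\Phi$ is multiplication by $a$ on $E$.

\section{Congruences between point counts} \label{S:Cong}

Fix a prime $\fp$ of the number field $K$, of residue characteristic
$p$ and ramification index $e(\fp)$.  With $\varphi$ denoting Euler's
function, set
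\[
  w := \max \{ p^c \mid c \geq 0,\ \varphi(p^c) \leq e(\fp) \}.
\]
Then $w=1$ exactly when $e(\fp) < p-1$.

Let $\pi$ be a uniformizer of $K_\fp$, let $L$ be an algebraic closure
of $K_\fp$, and let $\cO_L$ be its valuation ring.  The quotient
$\cO_L/\pi\cO_L$ is a non-reduced algebra over
$\FF_\fp = \cO_\fp/\pi\cO_\fp$.  So for an abelian variety $X$ over $K$
with good reduction at $\fp$, properness of $\cX$ gives a homomorphism
\[
  \red : X(L) = \cX(\cO_L) \to \cX(\cO_L/\pi\cO_L)
  = \tX(\cO_L/\pi\cO_L).
\]
It is functorial in $X$, and $\Phi \in \End_{\FF_\fp}(\tX)$ acts on its
target.

\begin{proposition} \label{P:Mink}
  If $P \in X(L)$ is a torsion point and $\red P = 0$, then $wP=0$.
\end{proposition}

This is a form of the classical bound on torsion in the kernel of
reduction (compare \cite[Thm.~IV.6.1]{sil} and
\cite[Appendix]{katz}), and we claim no novelty for it.  The proof below
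is the eigenvalue argument for the lemma of Minkowski and Serre (see
\cite{sz}), applied to a translation.

\begin{theorem} \label{T:Main}
  Let $A$ and $B$ be elliptic curves over $K$ with good reduction at
  $\fp$.  Then $\Ext^1_K(A,B)$ is annihilated by
  \[
    w \cdot \bigl( \#\tA(\FF_\fp) - \#\tB(\FF_\fp) \bigr).
  \]
  In particular, \eqref{E:Cong} holds whenever $e(\fp) < p-1$.
\end{theorem}

The last assertion contains \cite[Thm.~4]{pr}.  Over $\QQ$ the theorem
has the following consequence.

\begin{corollary} \label{C:Forms}
  Let $\sum a_n q^n$ and $\sum b_n q^n$ be the newforms, of levels $M$
  and $N$, attached to elliptic curves $A$ and $B$ over $\QQ$.  If $e$
  is the exponent of $\Ext^1_\QQ(A,B)$ and $\gcd(n,MN)=1$, then
  \[
    a_n \equiv b_n \pmod{e} \quad \text{for $n$ odd}, \qquad
    2a_n \equiv 2b_n \pmod{e} \quad \text{for $n$ even}.
  \]
\end{corollary}

\begin{proof}[Proof of Proposition~\ref{P:Mink}]
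  Let $n$ be the order of $P$, so that $P \in \cX_n(\cO_L)$.  The
  coordinate ring of $\cX_n$ over $\cO_L$ is a free $\cO_L$-module of
  finite rank.  Translation by $P$ acts on it by a matrix $\tau$ with
  $\tau^n=1$.  Since $\red P=0$, we have $\tau = 1+\pi D$, where $D$ has
  entries, and hence eigenvalues, in $\cO_L$.  So every eigenvalue
  $\zeta$ of $\tau$ is a root of unity with $\zeta - 1 \in \pi\cO_L$.

  Suppose that $\zeta$ has order $m>1$.  As $\zeta-1$ is not a unit, $m$
  is a power of $p$, and $(\zeta-1)^{\varphi(m)}$ is a unit times $p$.
  Thus $\pi^{\varphi(m)}$ divides $p$, which means that
  $\varphi(m) \leq e(\fp)$ and $m \mid w$.  A matrix of finite order is
  diagonalizable over $L$, so $\tau^w=1$.  Translation by $wP$ is
  therefore the identity, and $wP=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
  Let $a$ and $b$ be the integers by which $\Phi$ acts on $\tA$ and
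  $\tB$.  We must show that $d := w(a-b)$ kills the class $\xi$ of any
  extension \eqref{E:Ext}.  Choose $n \geq 1$ and $s : A \to X$ with
  $\rho s=n$.  Being isogenous to $B \times A$, the surface $X$ has good
  reduction at $\fp$.

  Let $P \in A_n(L)$.  Then $\rho s(P)=0$, so $s(P)=i(Q)$ for some
  $Q \in B(L)$.  The point $z := \red s(P)$ thus comes both from $\tA$
  and from $\tB$.  Since $\Phi$ commutes with the reductions $\tilde{s}$
  and $\tilde{\imath}$ of $s$ and $i$,
  \[
    az = \tilde{s}(\Phi \red P) = \Phi z
       = \tilde{\imath}(\Phi \red Q) = bz.
  \]
  Hence the torsion point $(a-b)s(P)$ reduces to zero, and
  Proposition~\ref{P:Mink} gives $d\,s(P)=0$.

  So $ds$ vanishes on the \'etale $K$-group $A_n$, and therefore
  $ds=nt$ for some $t \in \Hom_K(A,X)$.  Composing with $\rho$ gives
  $dn = n\rho t$, whence $\rho t=d$.  By \eqref{E:Split}, $d\xi=0$.
\end{proof}

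\begin{proof}[Proof of Corollary~\ref{C:Forms}]
  Over $\QQ$ we have $w=1$ at odd primes and $w=2$ at the prime $2$.
  For $p \nmid MN$, Theorem~\ref{T:Main} therefore gives
  $a_p \equiv b_p$ modulo $e$ if $p$ is odd, and modulo $e/\gcd(e,2)$ if
  $p=2$.  By the Hecke recursions, there is a polynomial over $\ZZ$
  which expresses $a_n$ in terms of the $a_p$ with $p \mid n$, and also
  $b_n$ in terms of the $b_p$.  The result follows.
\end{proof}

\begin{example}
  The factor $w$ cannot be omitted, even over $\QQ$.  Consider
  \[
    E : y^2+xy+y = x^3+x^2, \qquad B : y^2+xy = x^3+x^2-19x+22,
  \]
  of discriminants $-15$ and $3 \cdot 13^4$.  The points $P=(0,0)$ on
  $E$ and $Q=(6,10)$ on $B$ have order $4$, their doubles being $(-1,0)$
  and $(11/4,-11/8)$.  Over $\FF_2$ the curve $E$ has $4$ points and $B$
  has $2$, so $\Hom_\QQ(E,B)=0$.  Put $A := E/\langle P \rangle$.  The
  connecting map
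  \[
    \Hom_\QQ(\langle P \rangle, B) \to \Ext^1_\QQ(A,B)
  \]
  is then injective, and $P \mapsto Q$ gives a class of order $4$.  As
  $\#\tA(\FF_2)-\#\tB(\FF_2) = 2$, the congruence \eqref{E:Cong} fails
  at $2$, while Theorem~\ref{T:Main} shows that $e$ is exactly $4$.
\end{example}

\section{Modular degrees and congruence moduli} \label{S:Mod}

Raynaud's theorem enters \cite{pr} a second time, in the study of
modular parametrizations.  Proposition~\ref{P:Mink} replaces it there
as well.

Let $\phi : X_0(N) \to A$ be the parametrization of a strong Weil curve,
let $d_A$ be its degree, and let $f=\sum a_m q^m$ be the newform of $A$.
Write $J=J_0(N)$, let $C$ be the kernel of $\phi_* : J \to A$, and let
$e_A$ be the exponent of $\Ext^1_\QQ(A,C)$.  Call $r \geq 1$
\emph{admissible} if there is a form
$g = \sum b_m q^m \in S_2(\Gamma_0(N))$, orthogonal to $f$ and with
integer coefficients, such that $b_m \equiv a_m \pmod{r}$ whenever
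$\gcd(m,2N)=1$.  The restricted congruence modulus $r_A$ of \cite{pr} is
the largest admissible integer.

\begin{theorem}[Papanikolas-Ramachandran] \label{T:Modulus}
  The integer $e_A$ is a multiple of $d_A$ and a divisor of $r_A$.
\end{theorem}

We use three standard properties of the Hecke algebra
$\TT \subseteq \End_\QQ(J)$, which preserves $C$ (see
\cite[\S\S 8, 12]{di}).
\begin{enumerate}
\item[(a)] For $p \nmid N$, the variety $J$ has good reduction at $p$,
  and $T_p$ reduces to $\Phi$ (the Eichler-Shimura relation).
\item[(b)] For every additive map $\Lambda : \TT \to \ZZ$, the series
  $g=\sum \Lambda(T_m)q^m$ lies in $S_2(\Gamma_0(N))$, and
  $tg=\sum \Lambda(tT_m)q^m$ for $t \in \TT$.
\item[(c)] Some nonzero multiple $t_0$ of the orthogonal projection onto
  $\CC f$ lies in $\TT$ and kills $C$; also $\Hom_\QQ(A,C)=0$
  (multiplicity one).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:Modulus}]
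  For the first assertion we follow \cite[Prop.~8]{pr}.  The map
  $\phi^* : A \to J$ is injective, so it generates $\Hom_\QQ(A,J)$ by
  (c) and the equality $\End_\QQ(A)=\ZZ$.  Since $\phi_*\phi^*=d_A$, the
  class of $J$ in $\Ext^1_\QQ(A,C)$ has order $d_A$ by \eqref{E:Split}.

  If $g_1$ and $g_2$ show that coprime integers $r_1$ and $r_2$ are
  admissible, then $c_2r_2g_1+c_1r_1g_2$, with $c_1r_1+c_2r_2=1$, does
  the same for $r_1r_2$.  The admissible integers are thus closed under
  least common multiples, and all of them divide $r_A$.  It remains to
  show that the order $r$ of any $\xi \in \Ext^1_\QQ(A,C)$ is
  admissible.

  Represent $\xi$ by \eqref{E:Ext} with $B=C$, and choose $s$ with
  $\rho s=r$.  If an integer $d$ kills $s(A_r)$, then $d\xi=0$, as at
  the end of the proof of Theorem~\ref{T:Main}.  So there are points
  $P \in A_r(\Qbar)$ and $Q \in C_r(\Qbar)$ with $s(P)=i(Q)$ and $Q$ of
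  order exactly $r$.

  Let $p \nmid 2N$, and embed $\Qbar$ in an algebraic closure of
  $\QQ_p$.  The varieties $A$, $C$ and $X$ have good reduction at $p$,
  since $A \times C$ and $X$ are isogenous to $J$.  As $\tC \to \tJ$ has
  finite kernel, (a) shows that $T_p$ reduces to $\Phi$ on $\tC$.  Hence
  \[
    \red i(T_pQ) = \Phi \red i(Q) = \Phi \red s(P)
    = a_p \red s(P) = \red i(a_pQ).
  \]
  Here $w=1$, so $T_pQ=a_pQ$ by Proposition~\ref{P:Mink}.  It follows
  that $T_mQ=a_mQ$ whenever $\gcd(m,2N)=1$.

  Choose a homomorphism $\lambda : C_r(\Qbar) \to \ZZ/r\ZZ$ with
  $\lambda(Q)=1$.  The map $t \mapsto \lambda(tQ)$ factors through the
  image of $\TT$ in $\End_\QQ(C)$, which is a free $\ZZ$-module.  It
  therefore lifts to an additive map $\Lambda : \TT \to \ZZ$ that
  vanishes on every operator killing $C$.  By (b) and (c), the form
  $g=\sum \Lambda(T_m)q^m$ satisfies $t_0g=0$, so it is orthogonal to
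  $f$.  Finally $\Lambda(T_m) \equiv \lambda(T_mQ) \equiv a_m \pmod{r}$
  for $\gcd(m,2N)=1$, and so $r$ is admissible.
\end{proof}

\end{document}
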